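\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of the Limit Theorems\\ for Random Walk on Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a nearest-neighbour walk on $\Z$ whose drift depends on whether its position is occupied by a particle of a Poisson system of independent lazy random walks. Hil\'ario, den Hollander, dos Santos, Sidoravicius and Teixeira proved a strong law of large numbers, a functional central limit theorem and a large deviation bound for this walk, at high density in the nestling case and at every density in the non-nestling case. We give a short, self-contained proof of their theorem, with a stretched-exponential large deviation bound. Ballisticity follows from a union bound along a martingale. Regeneration follows from writing the walk as a function of an i.i.d.\ sequence indexed by time.

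\vspace{0.4cm}
\noindent {\it MSC} 2020. Primary 60K37; Secondary 60F15, 60F17, 60K35.
\end{abstract}

\section{Introduction and main results}
\label{s:intro}

{\bf Background.}
A walk steered by a cloud of independent random walks is a basic example of motion in a slowly mixing medium. Particles are conserved, so in one dimension the correlations at a fixed site decay only like $n^{-1/2}$, and a hole in the cloud can hold the walk for a long time. Den Hollander, Kesten and Sidoravicius \cite{HKS} showed, in continuous time, that at high density such holes barely affect the empirical speed.

The limit theorems are due to Hil\'ario, den Hollander, dos Santos, Sidoravicius and Teixeira \cite{HHSST}, whose proof has two parts. Ballisticity comes from a renormalisation of space-time boxes. This rests on a decoupling inequality with sprinkling, which is proved with soft local times. The limit laws then come from a regeneration structure in the space-time plane, whose tail is controlled by two influence fields and a search for good record times.

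Later work treats higher dimensions \cite{BHSST1}, low densities \cite{BHSST2}, all densities but one \cite{HKT,CKR}, and particles with drift \cite{CP}. These papers reach further than the present one, but they again use renormalisation or couplings with sprinkling, together with regeneration structures of the same kind. A different method, based on uniform mixing, is available in dimensions $d\ge5$ \cite{BV}.

Here we give a shorter proof of both parts of the theorem of \cite{HHSST}. Apart from elementary properties of Poisson processes, it uses only classical inequalities and limit theorems for martingales and sums of independent variables.

\medskip\noindent
{\bf Model.}
Let $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. Fix $\rho\in(0,\infty)$, $q\in(0,1)$ and $p_\circ,p_\bullet\in[0,1]$. The sites of $\Z$ initially carry independent Poisson$(\rho)$ numbers of particles. The particles move as independent lazy random walks, staying put with probability $q$ and jumping to each neighbour with probability $\frac12(1-q)$. Write $N(x,n)$ for the number of particles at site $x$ at time $n$.

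Given $N$, the walk $X=(X_n)_{n\in\Z_+}$ starts at $0$. At time $n$ it steps to the right with probability $p_\bullet$ if $N(X_n,n)\ge1$ and with probability $p_\circ$ if $N(X_n,n)=0$; otherwise it steps to the left. We denote the annealed law by $\P$ and put
\begin{equation}
v_\circ=2p_\circ-1,\qquad v_\bullet=2p_\bullet-1,\qquad p=p_\circ\wedge p_\bullet .
\end{equation}
The case $v_\circ v_\bullet>0$ is called \emph{non-nestling}, and the remaining case \emph{nestling}.

\begin{theorem}
\label{t:main}
Suppose that $v_\bullet\neq0$ and $v_\circ\ne-\mathrm{sign}(v_\bullet)$. There is a $\rho_\star\in[0,\infty)$, equal to $0$ in the non-nestling case, such that for every density $\rho\ge\rho_\star$ the following hold for some $v\in[v_\circ\wedge v_\bullet,v_\circ\vee v_\bullet]$ and some $\sigma\in[0,\infty)$.

\smallskip\noindent
{\rm (a)} $X_n/n\to v$ almost surely.

\smallskip\noindent
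{\rm (b)} The processes $\big(n^{-1/2}(X_{\lfloor nt\rfloor}-\lfloor nt\rfloor v)\big)_{t\ge0}$ converge in law, in the Skorohod topology, to $\sigma$ times a standard Brownian motion. Moreover, $\sigma>0$ unless $p_\circ=p_\bullet\in\{0,1\}$.

\smallskip\noindent
{\rm (c)} For every $\varepsilon>0$ there is a $c>0$ such that
\begin{equation}
\P\big(\exists\,t\ge n\colon\,|X_t-tv|>\varepsilon t\big)\le c^{-1}e^{-cn^{1/5}}
\qquad\forall\,n\in\N .
\end{equation}
\end{theorem}

As in \cite{HHSST}, the proof passes through a ballisticity condition.

\begin{definition}
The walk is $v_\star$-ballistic if there are $c,C\in(0,\infty)$ such that
\begin{equation}
\label{e:ball}
\P(X_n<v_\star n)\le Ce^{-cn^{1/3}}\qquad\forall\,n\in\N .
\end{equation}
\end{definition}

\begin{theorem}
\label{t:limit}
If $p>0$ and the walk is $v_\star$-ballistic for some $v_\star\in(0,1]$, then the conclusions of Theorem~{\rm\ref{t:main}} hold, with $v\ge v_\star$.
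\end{theorem}

\begin{theorem}
\label{t:ball}
For every $v_\star<v_\bullet$ there is a $\rho_\star<\infty$ such that the walk is $v_\star$-ballistic for all $\rho\ge\rho_\star$.
\end{theorem}

These two results imply Theorem~\ref{t:main}. Indeed, after a reflection we may assume that $v_\bullet>0$, and then the hypothesis on $v_\circ$ gives $p>0$. In the nestling case, apply both theorems with $v_\star=v_\bullet/2$. In the non-nestling case, $X$ dominates a homogeneous walk with drift $2p-1>0$. Hence \eqref{e:ball} holds at every density for any $v_\star\in(0,2p-1)$, and Theorem~\ref{t:limit} applies.

For Theorem~\ref{t:ball}, we consider the forecast of $N(x,n)$ made $s$ units of time in advance. It is close to $\rho$ when $s$ is large, and it equals $N(x,n)$ when $s=0$. So if the walk finds itself on a vacant site, the forecast for that site must have dropped between two consecutive lags of a geometric sequence. A drop at lag $s$ has probability stretched-exponentially small in $s$, while the walk can reach only $O(s)$ sites in the meantime. The resulting series converges, and its sum is small when $\rho$ is large. No recursion over boxes and no change of density is needed.

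For Theorem~\ref{t:limit}, we sample each particle when the walk first meets it. The randomness used at time $n$ then has a range of influence in time, and these ranges are i.i.d.\ with exponential tails. Roughly speaking, the walk regenerates at those cut times of its path that are not covered by any range, and such times can be found by counting.

\medskip\noindent
{\bf Comments.}

\noindent
{\bf 1.} Theorem~\ref{t:main} contains \cite[Theorem 1.2]{HHSST}. The bound in (c) there is $c^{-1}e^{-c\log^\gamma n}$ for some $\gamma>1$, and ours implies it for every $\gamma$. The exception in (b) is not stated there but is unavoidable, since in that case $X_n=\pm n$ is deterministic. We have not optimised the exponents. A stretched-exponential ballisticity estimate is also obtained in \cite{CP}, by couplings with sprinkling.

\medskip\noindent
{\bf 2.} Density thresholds that change slightly from one scale to the next go back to Kesten and Sidoravicius \cite{KS}, as does the idea of estimating a deficit at one scale given that there is none at the next. Their scheme, used in \cite{HKS}, controls all paths at once. We control only the actual path, which cannot see the future, and we replace particle counts in blocks by conditional expectations. These two choices are what shortens the argument.

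\medskip\noindent
{\bf 3.} From \cite{HHSST} we keep the Poisson process of trajectories, the tilted record times, and the forced runs of steps to the right, including their use in Lemma~\ref{l:A}. Our ranges are a time-indexed substitute for the influence field of that paper. Describing unseen particles by backward walks that avoid the explored region is a known device: see Sly \cite{Sly}, the block-by-block sampling of Dauvergne and Sly \cite{DS}, and the decomposition along a path in \cite{BV}. The renewal argument is of the type introduced by Sznitman and Zerner \cite{SZ}, and regeneration for i.i.d.\ inputs with random memory appears in \cite{CFF}. No result of these papers is used below.

\medskip\noindent
{\bf Organization of the paper.}
Section~\ref{s:prelim} gives two constructions of the walk. The first is used in Section~\ref{s:chain} to prove Theorem~\ref{t:ball}, and the second in Section~\ref{s:regen} to prove Theorem~\ref{t:limit}.

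\section{Preliminaries}
\label{s:prelim}

The letters $c,C$ stand for positive finite constants that may change from line to line. They may depend on $q,p_\circ,p_\bullet,\rho,v_\star$ and $\varepsilon$. The constant $c_0$ below depends on $q$ only. We use Azuma's inequality in the following form: a sum of $r$ martingale differences, each bounded by $1$ in absolute value, is at least $\varepsilon r$ with probability at most $e^{-\varepsilon^2r/2}$.

\subsection{Dynamic random environment}

Let $W$ be the set of paths $w\colon\Z\to\Z$ with steps in $\{-1,0,1\}$, and let $P_x$ be the law on $W$ of the two-sided lazy random walk with $w(0)=x$. The transition probabilities $g_s(x)=P_0(w(s)=x)$ satisfy the standard bound (see e.g.\ \cite{LL})
\begin{equation}
\label{e:heat}
\max_{x\in\Z} g_s(x)\le h_s:=c_0(s+1)^{-1/2},\qquad s\in\Z_+ .
\end{equation}
Put $\mu=\sum_{x\in\Z}P_x$. Since $g_1$ is symmetric, the $\mu$-measure of $\{w(j)=x_j\ \forall\,a\le j\le b\}$ is $\prod_{a\le j<b}g_1(x_{j+1}-x_j)$. Hence $\mu$ is invariant under shifts in space and time. The environment is realised by a Poisson point process $\omega$ on $W$ with intensity $\rho\mu$, through
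\[
N(x,n)=\omega\big(\{w\colon\,w(n)=x\}\big),\qquad (x,n)\in\Z^2 .
\]

\subsection{First construction of the walk}
\label{ss:first}

Let $U=(U_n)_{n\in\Z_+}$ be i.i.d.\ uniform variables on $[0,1]$, independent of $\omega$. Put $X_0=0$, call the time $n$ \emph{occupied} if $N(X_n,n)\ge1$, and set
\begin{equation}
\label{e:step}
X_{n+1}-X_n=
\begin{cases}
+1,&\text{if $n$ is occupied and $U_n\le p_\bullet$},\\
+1,&\text{if $n$ is not occupied and $U_n\le p_\circ$},\\
-1,&\text{otherwise.}
\end{cases}
\end{equation}
It is convenient to put $X_n=0$ for $n<0$. For $n\in\Z$, let $\cF_n$ be generated by the trajectories of $\omega$ up to time $n$ and by the $U_m$ with $m<n$. Then $X_n$ is $\cF_n$-measurable and, given $\cF_n$, the particles continue as independent lazy random walks.

\subsection{Second construction of the walk}
\label{ss:second}

Let $\zeta=(\zeta_n)_{n\in\Z_+}$ be an i.i.d.\ sequence of \emph{inputs} $\zeta_n=(\Pi_n,U_n)$. Here $\Pi_n$ is a Poisson point process on $W$ with intensity $\rho P_0$, and $U_n$ is uniform on $[0,1]$ and independent of $\Pi_n$. We think of $w\in\Pi_n$ as a proposed particle passing through the position of the walk at time $n$.

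Put $X_0=0$ and suppose that $X_0,\dots,X_n$ have been defined. For $0\le j,m\le n$, say that $w\in\Pi_m$ \emph{meets the walk at time $j$} if
\[
X_m+w(j-m)=X_j .
\]
Say that $w\in\Pi_m$ is \emph{accepted} if it meets the walk at no time $0\le j<m$. Call the time $n$ \emph{occupied} if some accepted element of $\Pi_0,\dots,\Pi_n$ meets the walk at time $n$, and define $X_{n+1}$ by \eqref{e:step}.

\begin{lemma}
\label{l:same}
The pair $(U,X)$ has the same law in the two constructions.
\end{lemma}

\begin{proof}
Fix a nearest-neighbour path $0=x_0,x_1,\dots,x_{n+1}$. The sets
\[
W_m=\{w\in W\colon\,w(m)=x_m,\ w(j)\ne x_j\ \forall\,0\le j<m\},\qquad 0\le m\le n,
\]
are disjoint, so the restrictions $\omega_m$ of $\omega$ to $W_m$ are independent Poisson processes. Let $\omega'_m$ consist of those paths $x_m+w(\cdot-m)$, $w\in\Pi_m$, that belong to $W_m$. By the shift invariance of $\mu$, the families $(\omega_m)_{m\le n}$ and $(\omega'_m)_{m\le n}$ have the same law. Each is independent of $U$.

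In the first construction, the walk follows the fixed path if and only if, for each $m\le n$, the step $x_{m+1}-x_m$ obeys \eqref{e:step}, where $m$ counts as occupied when a trajectory of $\omega_0,\dots,\omega_m$ passes through $(x_m,m)$. In the second construction the same is true with $\omega'$ in place of $\omega$. So, given $U$, the path has the same probability in both.
\end{proof}

\section{Proof of Theorem~\ref{t:ball}: Chaining}
\label{s:chain}

In this section we use the first construction. Section~\ref{ss:forecast} shows that forecasts of the occupation numbers rarely drop. Section~\ref{ss:vacant} deduces that the walk rarely stands on a vacant site.

\subsection{Forecasts}
\label{ss:forecast}

For $s\in\Z_+$ and $(x,n)\in\Z^2$, define
\begin{equation}
D_s(x,n)=\E\big[N(x,n)\mid\cF_{n-s}\big]=\sum_{w\in\omega}g_s\big(x-w(n-s)\big).
\end{equation}
In particular, $D_0=N$.

\begin{lemma}
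\label{l:drop}
Let $0\le s<t$ and $0\le a<b$. On the event $\{D_t(x,n)\ge b\}$,
\begin{equation}
\label{e:drop}
\P\big(D_s(x,n)\le a\mid\cF_{n-t}\big)\le\exp\Big\{-\frac{(b-a)^2}{2bh_s}\Big\}.
\end{equation}
Furthermore,
\begin{equation}
\label{e:top}
\P\big(D_s(x,n)\le\rho/2\big)\le e^{-\rho/(8h_s)} .
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=(b-a)/(bh_s)$ and $\kappa=\lambda(1-\lambda h_s/2)>0$. Since $e^{-z}\le1-z+z^2/2$ for $z\geq0$, we have $e^{-\lambda y}\le1-\kappa y$ for $y\in[0,h_s]$. Given $\cF_{n-t}$, the variable $D_s(x,n)$ is a finite sum of independent terms with values in $[0,h_s]$, and its mean is $D_t(x,n)$. Therefore
\[
\E\big[e^{-\lambda D_s(x,n)}\mid\cF_{n-t}\big]\le e^{-\kappa D_t(x,n)} .
\]
By Markov's inequality the probability in \eqref{e:drop} is at most $e^{\lambda a-\kappa b}$, which is the claimed bound. For \eqref{e:top}, argue in the same way with $a=\rho/2$ and $b=\rho$, using
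\[
\E\big[e^{-\lambda D_s(x,n)}\big]=\exp\Big\{-\rho\sum_{y\in\Z}\big(1-e^{-\lambda g_s(y)}\big)\Big\}\le e^{-\kappa\rho}. \qedhere
\]
\end{proof}

\subsection{Visits to vacant sites}
\label{ss:vacant}

Define lags and thresholds by
\[
s_k=64^k-1,\qquad \rho_k=\tfrac12\rho\,(1-2^{-k}),\qquad k\in\Z_+,
\]
and put
\[
\eta(\rho)=\sum_{k\in\Z_+}2\cdot64^{k+1}\exp\Big\{-\frac{\rho\,2^k}{16c_0}\Big\}.
\]
Note that $\eta(\rho)$ decreases to $0$ as $\rho\to\infty$.

\begin{lemma}
\label{l:chain}
Let $K\in\N$, $s=s_K$ and $m\in\Z_+$. The event
\[
B(m)=\big\{N(X_m,m)=0,\ D_s(X_m,m)>\rho/2\big\}
\]
belongs to $\cF_m$ and satisfies $\P(B(m)\mid\cF_{m-s})\le\eta(\rho)$.
\end{lemma}

\begin{proof}
Measurability is clear. On $B(m)$, the inequality $D_{s_k}(X_m,m)\le\rho_k$ holds for $k=0$ and fails for $k=K$. Hence one of the events
\[
B_k=\big\{D_{s_k}(X_m,m)\le\rho_k,\ D_{s_{k+1}}(X_m,m)>\rho_{k+1}\big\},\qquad 0\le k<K,
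\]
occurs. The site $X_m$ lies within distance $s_{k+1}$ of $X_{m-s_{k+1}}$, so it is one of at most $2\cdot64^{k+1}$ sites that are determined by $\cF_{m-s_{k+1}}$. Apply \eqref{e:drop} at each of these sites. Since $\rho_{k+1}-\rho_k=\rho\,2^{-k-2}$, $2\rho_{k+1}\le\rho$ and $h_{s_k}=c_08^{-k}$, we get
\[
\P\big(B_k\mid\cF_{m-s_{k+1}}\big)\le2\cdot64^{k+1}\exp\Big\{-\frac{\rho\,2^k}{16c_0}\Big\}.
\]
Now condition on $\cF_{m-s}\subset\cF_{m-s_{k+1}}$ and sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ball}]
Put $\varepsilon=(v_\bullet-v_\star)/5$, choose $\rho_\star$ with $\eta(\rho_\star)\le\varepsilon$, and let $\rho\ge\rho_\star$. It suffices to consider large $n$. Let $s$ be the smallest $s_K$ with $s_K\ge n^{2/3}$, so that $s\le127\,n^{2/3}$, and let
\[
V_n=\#\{0\le m<n\colon\,N(X_m,m)=0\}.
\]
By \eqref{e:top}, outside an event of probability $n(2n+1)e^{-\rho/(8h_s)}$ we have $D_s(x,m)>\rho/2$ for all $|x|\le n$ and $0\le m<n$. In that case $V_n=\sum_{0\le m<n}\one_{B(m)}$.

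Split $\{0,\dots,n-1\}$ into its $s$ residue classes modulo $s$. Along each class, the variables $\one_{B(m)}-\P(B(m)\mid\cF_{m-s})$ are martingale differences. By Lemma~\ref{l:chain} and Azuma's inequality, the probability that $B(m)$ occurs for more than a fraction $2\varepsilon$ of a given class is at most $e^{-\varepsilon^2\lfloor n/s\rfloor/2}$. Therefore
\begin{equation}
\label{e:vacant}
\P(V_n>2\varepsilon n)\le n(2n+1)e^{-\rho/(8h_s)}+s\,e^{-\varepsilon^2\lfloor n/s\rfloor/2}\le Ce^{-cn^{1/3}} .
\end{equation}
Finally, \eqref{e:step} gives
\[
X_n\ge\sum_{0\le m<n}\big(2\cdot\one_{\{U_m\le p_\bullet\}}-1\big)-2V_n .
\]
The sum is at least $(v_\bullet-\varepsilon)n$ outside an event of probability $e^{-cn}$. Since $v_\bullet-5\varepsilon=v_\star$, this and \eqref{e:vacant} prove \eqref{e:ball}.
\end{proof}

\section{Proof of Theorem~\ref{t:limit}: Regeneration}
\label{s:regen}

From now on we use the second construction, and we assume that $p>0$ and that \eqref{e:ball} holds with $v_\star\in(0,1]$. The regeneration times are defined in Section~\ref{ss:notation} and studied in Section~\ref{ss:regthms}. The limit laws are derived in Section~\ref{ss:limits}.

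\subsection{Notation}
\label{ss:notation}

Write $\theta_n\zeta=(\zeta_{n+j})_{j\in\Z_+}$ and $\cG_n=\sigma(\zeta_0,\dots,\zeta_{n-1})$, and note that $X_n$ is $\cG_n$-measurable. Put
\[
u=v_\star/2,\qquad Z_n=X_n-un .
\]
By \eqref{e:ball},
\begin{equation}
\label{e:Z}
\P(Z_n<un)\le Ce^{-cn^{1/3}},
\end{equation}
and so $Z_n\to\infty$ almost surely. Define the \emph{range} of the $n$-th input as
\[
R_n=\sup\big\{|j|\colon\,j\in\Z,\ |w(j)|\ge u|j|\text{ for some }w\in\Pi_n\big\},
\]
with $R_n=0$ if $\Pi_n$ is empty. The ranges are i.i.d.\ and independent of $U$. By Azuma's inequality,
\begin{equation}
\label{e:R}
\P(R_0>r)\le\rho\sum_{|j|>r}2e^{-u^2|j|/2}\le Ce^{-cr},\qquad \P(R_0=0)\ge e^{-\rho}.
\end{equation}
If $m<n$ and $Z_m\le Z_n$, then $X_n-X_m\ge u(n-m)$. For such $m$ and $n$ we therefore have:
\begin{equation}
\label{e:nomeet}
\begin{aligned}
&\text{if $n-m>R_m$, then no element of $\Pi_m$ meets the walk at time $n$;}\\
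&\text{if $n-m>R_n$, then no element of $\Pi_n$ meets the walk at time $m$.}
\end{aligned}
\end{equation}

A time $n\in\Z_+$ is called
\begin{itemize}
\item a \emph{record} if $Z_m\le Z_n$ for all $0\le m<n$;
\item \emph{fresh} if it is a record and $m+R_m<n$ for all $0\le m<n$;
\item a \emph{regeneration time} if it is fresh and
\begin{equation}
\label{e:future}
Z_{n+j}\ge Z_n\quad\text{and}\quad R_{n+j}\le j\qquad\forall\,j\in\Z_+ .
\end{equation}
\end{itemize}
The first two properties are decided by $\cG_n$. Let $\tau$ be the first regeneration time in $\N$. For $\ell\in\N$, put
\[
A_\ell=\{Z_j\ge0\text{ and }R_j\le j\ \ \forall\,0\le j<\ell\}\in\cG_\ell,\qquad A=\bigcap_{\ell\in\N}A_\ell .
\]
Thus $A$ is the event that $0$ is a regeneration time. We regard these events as sets of input sequences.

\subsection{Regeneration theorems}
\label{ss:regthms}

\begin{theorem}
\label{t:tail}
We have $\P(A)>0$, and $\P(\tau>n)\le Ce^{-cn^{1/4}}$ for all $n\in\N$.
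\end{theorem}

The same tail bound therefore holds under $\hP=\P(\,\cdot\mid A)$.

\begin{theorem}
\label{t:iid}
Almost surely, the regeneration times in $\N$ form an infinite sequence $\tau_1<\tau_2<\cdots$. With $\tau_0=0$, the pairs
\[
\big(\tau_k-\tau_{k-1},\,X_{\tau_k}-X_{\tau_{k-1}}\big),\qquad k\in\N,
\]
are independent, and for $k\ge2$ they are distributed as $(\tau,X_\tau)$ under $\hP$.
\end{theorem}

Both proofs use the following deterministic fact.

\begin{lemma}
\label{l:restart}
Let $n$ be fresh, and let $X'$ be the walk built from $\theta_n\zeta$. Then $n$ is a regeneration time if and only if $\theta_n\zeta\in A$. In that case $X_{n+j}-X_n=X'_j$ for all $j\in\Z_+$.
\end{lemma}

\begin{proof}
Suppose that for all $0\le i\le j$ we have
\[
X_{n+i}-X_n=X'_i,\qquad X'_i\ge ui,\qquad R_{n+i}\le i .
\]
If $0\le m<n\le m'\le n+j$, then $Z_m\le Z_n\le Z_{m'}$ and $m'-m>R_m\vee R_{m'}$. By \eqref{e:nomeet}, no element of $\Pi_m$ meets the walk at time $m'$, and no element of $\Pi_{m'}$ meets it at time $m$. Hence $X$ and $X'$ accept the same elements of $\Pi_n,\dots,\Pi_{n+j}$, and $n+j$ is occupied for $X$ exactly when $j$ is occupied for $X'$. It follows that $X_{n+j+1}-X_n=X'_{j+1}$.

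By induction, each of the conditions \eqref{e:future} and $\theta_n\zeta\in A$ forces the two walks to agree forever, and so each implies the other.
\end{proof}

\subsubsection{Proof of Theorem~\ref{t:tail}}

\begin{lemma}
\label{l:A}
We have $\P(A)>0$, and $\P(A_\ell\setminus A)\le Ce^{-c\ell^{1/3}}$ for all $\ell\in\N$.
\end{lemma}

\begin{proof}
The second claim follows by summing \eqref{e:Z} and \eqref{e:R} over the times $j\ge\ell$.

For the first, let $H=\{R_j\le j\ \forall\,j\in\Z_+\}$. By \eqref{e:R}, $\P(H)=\prod_j\P(R_0\le j)>0$. For $L\in\N$, let $\mathbb{Q}=\P(\,\cdot\mid U_0,\dots,U_{L-1}\le p)$. Then $\mathbb{Q}(H)=\P(H)$, and under $\mathbb{Q}$ the first $L$ steps go to the right. Moreover, the law of $(X_{L+j}-L)_{j\in\Z_+}$ under $\mathbb{Q}$ is the law of $X$ under $\P$. Indeed, in the first construction this is the invariance of $\omega$ under the shift by $(L,L)$, and Lemma~\ref{l:same} carries it over to the second. Therefore
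\[
\mathbb{Q}(A)\ge\P(H)-\P\Big(\inf_{j\in\Z_+}Z_j<-(1-u)L\Big).
\]
Since $Z_j\to\infty$ almost surely, the right-hand side is positive for large $L$.
\end{proof}

Using \eqref{e:R}, fix $K\in\N$ such that $\E[(R_0-K)^+]\le u/4$. Call $t\in\N$ a \emph{candidate} if it is a record and $m+R_m<t+K$ for all $0\le m<t$. This property is decided by $\cG_t$.

\begin{lemma}
\label{l:candidates}
With probability at least $1-Ce^{-cn^{1/3}}$, there are at least $un/2$ candidates in $\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
The running maximum of $Z$ increases only at records, each time by at most $1$. So $\{1,\dots,n\}$ contains at least $Z_n$ records. A record $t$ fails to be a candidate only if $m<t\le m+R_m-K$ for some $m$, and a given $m$ rules out at most $(R_m-K)^+$ records. The number of candidates is therefore at least
\[
Z_n-\sum_{0\le m<n}(R_m-K)^+ .
\]
The terms of the sum are i.i.d.\ with exponential tails and mean at most $u/4$. By Chernoff's bound, the sum exceeds $un/2$ with probability at most $e^{-cn}$. Now use \eqref{e:Z}.
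\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tail}]
Suppose that $t$ is a candidate and that
\begin{equation}
\label{e:run}
\Pi_m\text{ is empty and }U_m\le p\qquad\forall\,t\le m<t+K .
\end{equation}
Then the walk makes $K$ steps to the right and the corresponding ranges vanish, so $t+K$ is fresh. If also $\theta_{t+K}\zeta\in A$, then $t+K$ is a regeneration time by Lemma~\ref{l:restart}.

Let $\ell=\lceil n^{3/4}\rceil$. Let $T_1$ be the first candidate, and let $T_{i+1}$ be the first candidate that is at least $T_i+K+\ell$. These are $(\cG_t)$-stopping times, and they are almost surely finite by Lemma~\ref{l:candidates}. Say that trial $i$ \emph{succeeds} if \eqref{e:run} holds for $t=T_i$ and $\theta_{T_i+K}\zeta\in A_\ell$. This depends only on the inputs with index in $[T_i,T_i+K+\ell)$. Hence the trials are independent, and each succeeds with probability at least
\[
\alpha=(pe^{-\rho})^K\,\P(A)>0 ,
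\]
which does not depend on $n$.

The intervals $[T_i,T_i+K+\ell)$ cover all candidates. So on the event of Lemma~\ref{l:candidates} we have $T_I\le n$, where $I=\lceil un/(2(K+\ell))\rceil$. If moreover one of the first $I$ trials succeeds, then either $\tau\le n+K$, or $\theta_{t+K}\zeta\in A_\ell\setminus A$ for some $t\in\{1,\dots,n\}$. By Lemma~\ref{l:A},
\[
\P(\tau>n+K)\le Ce^{-cn^{1/3}}+(1-\alpha)^I+n\,\P(A_\ell\setminus A)\le Ce^{-cn^{1/4}}. \qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem~\ref{t:iid}}

\begin{proof}
Let $n\in\N$ be a regeneration time. For $0\le m<n\le m'$, the inequalities
\[
Z_m\le Z_{m'},\qquad m+R_m<m',\qquad R_{m'}\le m'-m
\]
then hold automatically. This has two consequences.

First, given that $n$ is a regeneration time, $\cG_n$ decides which of $0,\dots,n-1$ are regeneration times. By Lemma~\ref{l:restart}, there are thus events $E_n,E_n'\in\cG_n$ with
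\[
\{\tau=n\}=E_n\cap\{\theta_n\zeta\in A\},\qquad
A\cap\{\tau=n\}=E'_n\cap\{\theta_n\zeta\in A\}.
\]
The sequence $\theta_n\zeta$ is independent of $\cG_n$ and is distributed as $\zeta$, and $\tau$ is almost surely finite by Theorem~\ref{t:tail}. Summing over $n$, we find that, under both $\P$ and $\hP$, the sequence $\theta_\tau\zeta$ has law $\hP$ and is independent of $(\tau,X_\tau)$.

Second, the times before $n$ impose no constraint on later regeneration times. Together with Lemma~\ref{l:restart}, this shows that $n+j$ is a regeneration time if and only if $j$ is a regeneration time for $\theta_n\zeta$. So the pairs with index $k\ge2$ are, in order, the pairs built from $\theta_\tau\zeta$. The theorem follows by iteration.
\end{proof}

\subsection{Proof of Theorem~\ref{t:limit}}
\label{ss:limits}

\begin{proof}
Define
\[
v=\frac{\hE[X_\tau]}{\hE[\tau]},\qquad
\sigma^2=\frac{\hE\big[(X_\tau-v\tau)^2\big]}{\hE[\tau]},
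\]
and put $\Delta_k=\tau_k-\tau_{k-1}$, $S_k=X_{\tau_k}-v\tau_k$ and $\xi_k=S_k-S_{k-1}$. By Theorem~\ref{t:iid}, the pairs $(\Delta_k,\xi_k)$ are independent, and for $k\ge2$ they are identically distributed with $\E[\xi_k]=0$. Note that $|\xi_k|\le2\Delta_k$. Let $k_n=\max\{k\colon\,\tau_k\le n\}\le n$ and $M_n=\max_{k\le n+1}\Delta_k$. Then, using Theorem~\ref{t:tail} for the second bound,
\begin{equation}
\label{e:interp}
|X_n-nv-S_{k_n}|\le2M_n,\qquad \P(M_n>r)\le C(n+1)e^{-cr^{1/4}} .
\end{equation}

\medskip\noindent
\emph{Parts {\rm (c)} and {\rm (a)}.}
Let $r=n^{4/5}$ and $\xi'_i=\xi_i\one_{\{\Delta_i\le r\}}$. These variables are independent and bounded by $2r$, their variances are at most $C$, and $\sum_{i\le n}|\E[\xi_i']|=o(n)$. By \eqref{e:interp}, for large $n$ the event $\{|X_n-nv|>\varepsilon n,\ M_n\le r\}$ implies that
\begin{equation}
\label{e:dev}
\Big|\sum_{i\le k}\big(\xi'_i-\E[\xi'_i]\big)\Big|>\varepsilon n/2
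\end{equation}
for some $k\le n$. Bernstein's inequality says that a sum of independent centred variables, each bounded by $b$ and with total variance $V$, exceeds $y$ in absolute value with probability at most $2\exp\{-y^2/(2V+2by/3)\}$. So for each $k\le n$ the event \eqref{e:dev} has probability at most $2e^{-cn/r}$. Summing over $k$ and using \eqref{e:interp} once more, we get
\[
\P(|X_n-nv|>\varepsilon n)\le Ce^{-cn^{1/5}} .
\]
Summation over time gives (c), and (c) implies (a).

From (a) and \eqref{e:ball} we get $v\ge v_\star$. Also $v=\lim_n\E[X_n]/n$ lies between $v_\circ$ and $v_\bullet$, because the mean of every step does.

\medskip\noindent
\emph{Convergence in {\rm (b)}.}
By Donsker's theorem, $(n^{-1/2}S_{\lfloor nt\rfloor})_{t\ge0}$ converges in law to a Brownian motion with variance $\sigma^2\hE[\tau]$. By the strong law of large numbers for $\tau_k$, almost surely $k_{\lfloor nt\rfloor}/n\to t/\hE[\tau]$ uniformly on bounded intervals. The limit process is continuous and the limiting time change is deterministic, so the two may be composed (see \cite[Section 17]{Bi}). Thus $(n^{-1/2}S_{k_{\lfloor nt\rfloor}})_{t\ge0}$ converges in law to a Brownian motion with variance $\sigma^2$. By \eqref{e:interp}, its difference from the process in (b) tends to $0$ in probability, uniformly on bounded intervals.

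\medskip\noindent
\emph{Positivity of $\sigma$.}
Since $p>0$, the exceptional case in (b) is $p=1$. So let $p<1$, and suppose that $\sigma=0$. Then $X_\tau=v\tau$ holds $\hP$-almost surely. With positive probability $\Pi_0$ is empty, $U_0\le p$ and $\theta_1\zeta\in A$. On this event, Lemma~\ref{l:restart} shows that $A$ occurs and $\tau=X_\tau=1$. Hence $v=1$, and by Theorem~\ref{t:iid} almost surely all steps after time $\tau$ go to the right.

On the other hand, if $n$ is fresh and $R_n=0$, then by \eqref{e:nomeet} the time $n$ is occupied exactly when $\Pi_n$ is non-empty. Both $\{\Pi_n=\emptyset\}$ and $\{\Pi_n\ne\emptyset,\,R_n=0\}$ have positive probability, the latter because a lazy walk may stay at $0$ for a long time and afterwards obeys the law of large numbers. Therefore
\[
\P(X_{n+1}=X_n-1\mid\cG_n)\ge c\,(1-p)\qquad\text{on }\{n\text{ is fresh}\}.
\]
By Theorem~\ref{t:iid} there are infinitely many fresh times, so these conditional probabilities have an infinite sum. By the conditional Borel--Cantelli lemma the walk makes infinitely many steps to the left, which is a contradiction.
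\end{proof}

\end{document}
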